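\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Philosophy}[Theorem]{Philosophy}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ms}{\mathscr}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\title{Murphy's Law for degrees of points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

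\begin{document}

\begin{abstract}
We determine which sets of positive integers occur as the set of degrees of the closed points of a smooth projective geometrically connected curve over a given number field, or over any finitely generated field of characteristic $0$. By the theorems of Riemann--Roch and Hilbert, such a set contains all but finitely many multiples of its greatest common divisor. We prove that there is no other restriction. For curves of index $1$ we can also prescribe the residue fields of all points of bounded degree and, over a number field, require the curve to have points everywhere locally. The unwanted points are removed using Faltings' theorem and a $p$-adic condition. The wanted points are produced by interpolation on a ruled surface over a hyperelliptic curve.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

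In 1997, Klassen and Tzermias \cite{KT} described the algebraic points of small degree on the Fermat quintic
\[
    X^5+Y^5=Z^5
\]
over $\QQ$. This curve has closed points of degrees $1$, $2$, and $4$, but it has no point of degree $3$. To put this phenomenon in context, consider a variety $X$ over a field $k$. Its \emph{degree set} is
\[
    \DD(X)=\left\{[k(P):k]\ \middle|\ P\in X\text{ a closed point}\right\},
\]
and its \emph{index} is the greatest common divisor of $\DD(X)$. The Fermat quintic shows that a degree set need not be closed under addition, or under passing to multiples.

Degree sets have been studied over several kinds of fields. Creutz and Viray \cite{CV} described them over Henselian fields, where they can omit infinitely many multiples of the index, and Galarraga and Wang \cite{GW} studied which sets arise there from superelliptic curves. Over a number field, the degree set of a curve contains every sufficiently large multiple of the index (see Clark--Milosevic--Pollack \cite[\S2]{CMP} and Viray--Vogt \cite[Proposition 5.1.1]{VV}). The degrees in which a curve has \emph{infinitely many} points are governed by its geometry, by a theorem of Faltings \cite{Fa}; we refer to \cite{AH,Fr,VV} for this circle of ideas. The remaining elements of the degree set come from isolated points, and are much less well understood. In the direction of realizing a given behavior, Clark \cite{Cl} showed that every positive integer is the index of a genus $1$ curve over any number field. Poonen \cite{Po} constructed curves with a prescribed number of rational points, by taking a cover of a fixed curve to which the unwanted points do not lift.

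In this paper we solve the inverse problem for the entire degree set. The answer is that the asymptotic condition above is the only one. We are not aware of an earlier determination of the possible degree sets of curves over any number field.

\subsection*{Notational convention}
Throughout, $k$ is a finitely generated field of characteristic $0$, and $\NN=\{1,2,\dots\}$. A $k$-scheme is \emph{nice} if it is smooth, projective, and geometrically integral. Degrees and intersection numbers are taken over $k$ unless we say otherwise.

\subsection{Statement of the main results}

\begin{Definition}
    A set $D\subset\NN$ is \emph{admissible} if there is an integer $e\geqslant 1$ such that $D\subset e\NN$ and $e\NN\setminus D$ is finite.
\end{Definition}

Our main result says that degree sets obey Murphy's Law, in the spirit of Vakil \cite{Va}.

\begin{Theorem}\label{thm:main}
    A set $D\subset\NN$ is the degree set of a nice curve over $k$ if and only if it is admissible.
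\end{Theorem}

For instance, there is a curve over $\QQ$ which has a closed point of every degree except $5$, and another which has a closed point of every degree except the primes below $1000$. We deduce Theorem \ref{thm:main} from the following more precise statement.

\begin{Theorem}\label{thm:precise}
    For every integer $e\geqslant 1$ there is an extension $K/k$ of degree $e$ with the following property. Let $N\geqslant 1$, and let $K_1,\dots,K_s$ be finite extensions of $K$ with $[K_i:k]\leqslant N$, where $s\geqslant 0$ and repetitions are allowed. Then there exists a nice curve $C$ over $k$ such that
    \begin{enumerate}
        \item\label{item:precise 1} $C$ has exactly $s$ closed points of degree $\leqslant N$, and their residue fields are $k$-isomorphic to $K_1,\dots,K_s$, and
        \item\label{item:precise 2} for $d>N$, the curve $C$ has a closed point of degree $d$ if and only if $e$ divides $d$.
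    \end{enumerate}
\end{Theorem}

When $e=1$ we have $K=k$, so the fields $K_i$ are arbitrary.

The difficulty lies in achieving \eqref{item:precise 1} and \eqref{item:precise 2} together. Condition \eqref{item:precise 1} alone is within reach of Poonen's covering method. However, the cover has genus $g_C$ much larger than $N$, and the Riemann--Roch theorem only guarantees points in degrees $\geqslant 2g_C$. If we force the cover through points of all the intermediate degrees, then its genus rises, and a longer range of degrees is left unaccounted for.

We break this cycle by constructing $C$ inside a ruled surface $S$ over a hyperelliptic curve $B$, as a cover of $B$ of large degree $n$. The surface is blown up at about $2\log_2n$ geometric points, and the intersection numbers of $C$ with the exceptional curves form a geometric progression of ratio $2$. Binary expansion then provides sections of $S\to B$ whose intersection numbers with $C$ are very closely spaced. For each intermediate degree $d$ we choose a section whose intersection number with $C$ is a little larger than $d$, prescribe the surplus part of the intersection, and use Hilbert's theorem to make the rest irreducible. This imposes at most about $\frac{17}{6}n^2$ linear conditions, and we have room for about $3n^2$. The points of degree $\leqslant N$ are controlled by Faltings' theorem on $B$, together with a $p$-adic condition which eliminates the infinite families coming from the hyperelliptic pencil.

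\begin{Philosophy}
    The two halves of the argument make opposite demands on $B$. The Diophantine half is easiest when $B$ has large gonality. The interpolation half needs many functions of small degree on $B$, and our count of conditions is tailored to gonality $2$. The $p$-adic condition is what allows a hyperelliptic curve to serve for both.
\end{Philosophy}

\begin{Remark}
    If $\DD(C)$ omits a multiple $d$ of the index, then $C$ has genus greater than $d/2$ (Corollary \ref{cor:necessary}). So the genus in Theorem \ref{thm:main} cannot be bounded independently of $D$. We have made no attempt to minimize it. We do not treat fields of positive characteristic.
\end{Remark}

\subsection{Consequences of the main theorem}\label{ssec:consequences}

Over a number field, the gaps in a degree set can be made invisible to every completion.

\begin{Corollary}\label{cor:local}
    Suppose that $k$ is a number field, and let $D\subset\NN$ have finite complement. There exists a nice curve $C$ over $k$ such that $\DD(C)=D$ and $C(k_v)\neq\emptyset$ for every place $v$ of $k$.
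\end{Corollary}

The same sets occur in every dimension.

\begin{Corollary}\label{cor:dimension}
    For every admissible set $D$ and every $t\geqslant 1$, there exists a nice variety $X$ of dimension $t$ over $k$ with $\DD(X)=D$.
\end{Corollary}

One may also record the degrees of all the fields over which a curve acquires a point, rather than only those of its residue fields.

\begin{Corollary}\label{cor:splitting}
    A subset of $\NN$ has the form $\left\{[k':k]\ \middle|\ k'/k\text{ finite},\ C(k')\neq\emptyset\right\}$ for a nice curve $C$ over $k$ if and only if it is admissible and closed under passing to multiples.
\end{Corollary}

\subsection{Some examples in small genus}

The following examples, which are immediate from Lemma \ref{lem:generic divisor} and Corollary \ref{cor:necessary}, show how few sets appear when the genus is small.

\begin{Example}
    A nice curve of genus $0$ or $1$ and index $e$ has degree set $e\NN$. Indeed, the only case not covered by Corollary \ref{cor:necessary} is degree $1$ on a genus $1$ curve of index $1$, and there every divisor of degree $1$ is linearly equivalent to a rational point.
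\end{Example}

\begin{Example}
    Let $C$ have genus $2$. The canonical pencil gives $2\in\DD(C)$, so if the index is not $1$ then $\DD(C)=2\NN$. If the index is $1$, then $\DD(C)$ contains every $d\geqslant 4$, and it contains $1$ or $3$ because $C$ has an effective divisor of degree $3$. Thus $\DD(C)$ is one of $2\NN$, $\NN$, $\NN\setminus\{1\}$, and $\NN\setminus\{3\}$. See \cite[Lemma 2.3]{BFGPRV} for the corresponding list of density degree sets.
\end{Example}

\subsection{Organization of this paper}

In \S\ref{sec:hilbert} we prove a form of Hilbert's irreducibility theorem for curves on a surface passing through a finite subscheme. In \S\ref{sec:surface} we construct the hyperelliptic curve $B$ and the surface $S$. The curve $C$ is constructed in \S\ref{sec:curves}, which is the heart of the paper. The results stated above are then deduced in \S\ref{sec:proofs}.

\section{Hilbert's theorem and curves through a finite subscheme}\label{sec:hilbert}

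\begin{Notation}\label{not:p}
    We fix a prime $p$ and an embedding $k\subset\QQ_p$, which exists by \cite{Ca}. The set of $k$-points of a $k$-variety is given the resulting $p$-adic topology.
\end{Notation}

\subsection{Integral specializations}

The field $k$ is Hilbertian \cite[Chapter 13]{FJ}. It is well known that Hilbert sets are $p$-adically dense, and we recall the argument.

\begin{Lemma}\label{lem:hilbert}
    Let $W\subset\Aff^a_k$ be a dense open subscheme, and let $X_1,\dots,X_l$ be finite flat $W$-schemes with integral generic fibers. The set of $\omega\in W(k)$ such that all the fibers $(X_i)_\omega$ are integral is $p$-adically dense in $k^a$.
\end{Lemma}
\begin{proof}
    Let $t_1,\dots,t_a$ be the coordinates. In a given nonempty open subset of $k^a$, choose a point $(\alpha_1,\dots,\alpha_a)$ such that the function fields of the $X_i$ are unramified along each hyperplane $t_j=\alpha_j$. For $\varepsilon\in k^{\times}$, consider the substitution
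    \[
        t_j=\alpha_j+\varepsilon/(s_j^2-p).
    \]
    We have $|s^2-p|_p\geqslant|p|_p$ for all $s\in\QQ_p$. So if $\varepsilon$ is small, the substitution carries all of $k^a$ into the given open set. The extension $k(s_1,\dots,s_a)/k(t_1,\dots,t_a)$ is Galois with group $(\ZZ/2)^a$, and each quadratic subextension ramifies along one of the hyperplanes $t_j=\alpha_j$. It is therefore linearly disjoint from the function field of each $X_i$. We conclude by applying the Hilbert property of $k$ to the pullbacks of the $X_i$.
\end{proof}

For a finite dimensional $k$-vector space $V$, we write $\Aff(V)$ for the associated affine space.

\begin{Lemma}\label{lem:generic divisor}
    Let $\Gamma$ be a smooth projective integral curve over $k$, not necessarily geometrically connected. Let $\ms L$ be an invertible sheaf of positive degree on $\Gamma$, and let $V\to\HH^0(\Gamma,\ms L)$ be a linear map whose image generates $\ms L$.
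    \begin{enumerate}
        \item\label{item:generic 1} The zero scheme of the tautological section over the generic point of $\Aff(V)$ is integral.
        \item\label{item:generic 2} The elements of $V$ whose divisor is a single closed point of multiplicity one, lying outside a given finite set, are $p$-adically dense in $V$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    The zero scheme of the tautological section on $\Gamma\times\Aff(V)$ is the total space of the kernel of $V\otimes\ms O_{\Gamma}\to\ms L$. This is a vector bundle on $\Gamma$, so it is integral. Its fiber over the generic point of $\Aff(V)$ is nonempty because $\deg\ms L>0$, which proves \eqref{item:generic 1}. Not vanishing on a given finite set is a nonempty Zariski open condition on $\Aff(V)$, so \eqref{item:generic 2} follows from Lemma \ref{lem:hilbert}.
\end{proof}

\begin{Corollary}\label{cor:necessary}
    If $C$ is a nice curve of genus $g_C$ and index $e$, then $\DD(C)$ contains every positive multiple $d$ of $e$ with $d\geqslant 2g_C$. In particular, $\DD(C)$ is admissible.
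\end{Corollary}
\begin{proof}
    There is a divisor of degree $d$ on $C$. It is basepoint free, so Lemma \ref{lem:generic divisor} applies.
\end{proof}

\subsection{Curves with prescribed intersections}

The following result is the mechanism by which we will create closed points of specified degrees.

\begin{Proposition}\label{prop:interpolation}
    Let $S$ be a nice surface, $H$ an ample divisor on $S$, and $Z\subset S$ a finite reduced subscheme such that $\ms I_Z(H)$ is globally generated and $\HH^1(S,\ms I_Z(H))=0$. Let $\Gamma_1,\dots,\Gamma_l\subset S$ be distinct smooth integral curves, put $Z_i=Z\cap\Gamma_i$, and assume that $\deg Z_i<H\cdot\Gamma_i$. Let $J\subset\{1,\dots,l\}$ be a set of indices such that, for $i\in J$, the divisor $Z_i$ on $\Gamma_i$ is nonzero, basepoint free, and disjoint from $\Gamma_{i'}$ for all $i'\neq i$.

    If $\ms N\subset|H|(k)$ is a $p$-adically open set containing a divisor which passes through $Z$, then $\ms N$ contains a nice curve $C$ such that
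    \[
        C\cap\Gamma_i=Z_i'+Q_i
    \]
    as divisors on $\Gamma_i$ for all $i$, where
    \begin{enumerate}
        \item $Q_i$ is a closed point of degree $H\cdot\Gamma_i-\deg Z_i$,
        \item $Z_i'=Z_i$ if $i\notin J$, and
        \item $Z_i'$ is a closed point of degree $\deg Z_i$ if $i\in J$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
    We let the divisors $Z_i$ with $i\in J$ move in their linear systems. Let
    \[
        \tau^0\in\prod_{i\in J}\Aff\big(\HH^0(\Gamma_i,\ms O(Z_i))\big)
    \]
    be the $k$-point given by the canonical sections. Let $U$ be the open neighborhood of $\tau^0$ consisting of those $\tau=(\tau_i)$ for which each $\dv(\tau_i)$ is finite and disjoint from the curves $\Gamma_{i'}$ with $i'\neq i$. For $\tau\in U$, let $Z_\tau$ be obtained from $Z$ by replacing $Z_i$ with $\dv(\tau_i)$ for each $i\in J$. The pieces of $Z_\tau$ are pairwise disjoint, so the $Z_\tau$ form a finite flat family over $U$.

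    The restriction maps $\HH^0(S,\ms O(H))\to\HH^0(Z_\tau,\ms O(H))$ define a morphism of vector bundles on $U$, which by hypothesis is surjective at $\tau^0$. After shrinking $U$ around $\tau^0$, we may assume that it is surjective and that its kernel is free. The total space $W$ of the kernel is then a dense open subscheme of an affine space. Its fiber over $\tau^0$ is $W_0=\Aff(\HH^0(S,\ms I_Z(H)))$. A point $\omega\in W$ off the zero section determines a divisor $C_\omega\in|H|$. By assumption, the set of $\omega\in W(k)$ with $C_\omega\in\ms N$ is a nonempty $p$-adically open set.

    Let $W'\subset W$ be the open subscheme on which $C_\omega$ is smooth and meets every $\Gamma_i$ in a finite scheme. We claim that the generic point $\eta$ of $W_0$ lies in $W'$. Since $\ms I_Z(H)$ is globally generated, $C_\eta$ meets each $\Gamma_i$ properly, and it is smooth away from $Z$ by Bertini's theorem. At a geometric point of $Z$, the global sections of $\ms I_Z(H)$ surject onto the cotangent space, so $C_\eta$ is smooth there as well. This proves the claim.

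    Over $W'$, the intersections $C_\omega\cap\Gamma_i$ form a relative effective divisor, which we may write as $\ms Z_i+\ms Q_i$. Here $\ms Z_i$ has fibers $\dv(\tau_i)$ if $i\in J$ and $Z_i$ if $i\notin J$, and $\ms Q_i$ is finite and flat over $W'$ of degree $H\cdot\Gamma_i-\deg Z_i$. The sections of $\ms I_Z(H)$ generate its quotient $\ms O_{\Gamma_i}(H-Z_i)$, so the fiber $(\ms Q_i)_\eta$ is integral by Lemma \ref{lem:generic divisor}\eqref{item:generic 1}. The restriction of $\ms Q_i$ to the regular local ring $\ms O_{W,\eta}$ is thus finite \'etale and connected, and hence integral. It follows that the generic fiber of $\ms Q_i\to W'$ is integral. For $i\in J$, the generic fiber of $\ms Z_i\to W'$ is also integral: it is obtained from the integral scheme of Lemma \ref{lem:generic divisor}\eqref{item:generic 1} by a purely transcendental base change.

    By Lemma \ref{lem:hilbert}, there is a point $\omega\in W'(k)$ with $C_\omega\in\ms N$ over which all of these finite schemes have integral fibers. The curve $C=C_\omega$ is smooth, and it is geometrically connected because $H$ is ample.
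\end{proof}

\section{A ruled surface over a hyperelliptic curve}\label{sec:surface}

Fix integers $e,N\geqslant 1$, and set $K=k[x]/(x^e-p)$. This is a field, because $x^e-p$ is irreducible over $\QQ_p$. We also fix an integer $g>\max(N,e)$.

\subsection{The base curve}

\begin{Proposition}\label{prop:base curve}
    There exist a nice curve $B$ of genus $g$, a morphism $x:B\to\PP^1$ of degree $2$ with involution $\iota$, and a closed point $\beta\in B$ such that
    \begin{enumerate}
        \item $k(\beta)\cong K$ and $\iota(\beta)\neq\beta$, and
        \item\label{item:base finite} only finitely many closed points $b\in B$ satisfy $\deg b\leqslant N$ and $\iota(b)\neq b$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
    Put $h=x^e-p$ and $a=2g+1-e$, and consider the polynomials $f=1+hG$ with $\deg G=a$. Their zero schemes are hyperplane sections for the morphism
    \[
        \PP^1\to\PP^{a+1},\qquad x\mapsto[1:h:xh:\dots:x^ah],
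    \]
    which is birational onto a nondegenerate curve of degree $2g+1$. The monodromy group of the hyperplane sections of such a curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}. By Hilbert's theorem we may therefore choose $G\in k[x]$ so that $f$ has Galois group $S_{2g+1}$. Let $B$ be the nice curve with affine equation $z^2=f(x)$, and let $\beta$ be the point $h=z-1=0$. Then $k(\beta)=K$, and $\iota(\beta)$ is the point $h=z+1=0$.

    Zarhin \cite{Za} proved that in characteristic $0$ the Jacobian of $z^2=f(x)$ has geometric endomorphism ring $\ZZ$ whenever $f$ has degree at least $5$ and full symmetric Galois group. In particular, the Jacobian $J_B$ of $B$ is geometrically simple.

    Let $b$ be a closed point of degree $d\leqslant N$ with $\iota(b)\neq b$. The geometric points of $b$ have distinct $x$-coordinates, so they impose independent conditions on the canonical system $x^*|\ms O(g-1)|$. By Riemann--Roch, $h^0(B,\ms O(b))=1$. Thus $b$ is determined by the class of $b-d\cdot\infty$, which is a $k$-point of the image $W_d\subset J_B$ of the $d$th symmetric power of $B$. Faltings' theorem \cite{Fa} states that the $k$-points of a closed subvariety of an abelian variety lie in finitely many translates of abelian subvarieties contained in that subvariety. As $d<g$ and $J_B$ is geometrically simple, $W_d(k)$ is finite.
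\end{proof}

\begin{Notation}
    We fix $B$, $x$, $\iota$, and $\beta$ as in Proposition \ref{prop:base curve}. We let $\Sigma$ be the finite set consisting of $\beta$ and the closed points in Proposition \ref{prop:base curve}\eqref{item:base finite}.
\end{Notation}

\subsection{The surface}

The surface depends on an integer $r\geqslant 2$, which will eventually be taken large.

\begin{Notation}\label{not:numbers}
    We set
    \[
        c=2g,\qquad w=ce,\qquad w_i=2^{r-i}w\quad(1\leqslant i\leqslant r),
    \]
    \[
        n=\sum_{i=1}^rw_i=(2^r-1)w,\qquad m=3n+e,\qquad b_0=3(r+2c).
    \]
    The integers $w$, $w_i$, $n$, and $m$ are multiples of $e$, and all of them exceed $N$. We note that $w_i=2^{-i}(n+w)$.
\end{Notation}

Choose distinct elements $x_1,\dots,x_r\in k$ lying neither in the branch locus of $x:B\to\PP^1$ nor in $x(\Sigma)$. For $b\geqslant 1$, let $\ms P_b\cong\Aff^{2b}$ be the space of pairs $(P,Q)$ of polynomials such that $\deg P\leqslant b$ and $Q$ is monic of degree $b-1$.

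\begin{Lemma}\label{lem:cauchy}
    There exist $y_1,\dots,y_r\in k$ with the following property. For every $b$ with $1\leqslant b\leqslant b_0$ and every $I\subset\{1,\dots,r\}$ with $|I|\leqslant 2b-1$, there are infinitely many coprime pairs $(P,Q)\in\ms P_b(k)$ such that
    \begin{equation}\label{eq:incidence}
        \left\{i\ \middle|\ P(x_i)=y_iQ(x_i)\right\}=I.
    \end{equation}
\end{Lemma}
\begin{proof}
    There are finitely many choices of $b$ and $I$, so it is enough to show that each one is satisfied by the $k$-points of a dense open subset of $\Aff^r$.

    Consider the rational map $\ms P_b\dashrightarrow\Aff^I$ sending $(P,Q)$ to $(P(x_i)/Q(x_i))_{i\in I}$. At a coprime pair, the derivative of $P/Q$ in the direction $(\dot P,\dot Q)$ is $(\dot PQ-P\dot Q)/Q^2$, where $\deg\dot P\leqslant b$ and $\deg\dot Q\leqslant b-2$. If the numerator vanishes then $Q$ divides $\dot Q$, so $\dot Q=\dot P=0$. By counting dimensions, the numerator ranges over all polynomials of degree $\leqslant 2b-1$. Our rational map is therefore dominant. The coordinates $y_i$ with $i\notin I$ only have to avoid one value each. So the constructible set of $(y_i)\in\Aff^r$ for which \eqref{eq:incidence} has a coprime solution over $\overline k$ is dense, and contains a dense open subset.

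    For a $k$-point $(y_i)$ of this open subset, the equations $P(x_i)=y_iQ(x_i)$ with $i\in I$ define an affine linear subspace of $\ms P_b$ of dimension at least $2b-|I|\geqslant 1$. The coprime solutions of \eqref{eq:incidence} form a nonempty open subset of it, which has infinitely many $k$-points.
\end{proof}

Fix such $y_i$. Let $q_i\in\PP^2(k)$ be the point with affine coordinates $(x_i,y_i)$, and let $q_0$ be the point at infinity on the vertical lines. Let $Y$ be the blowup of $\PP^2$ at $q_0,\dots,q_r$, with exceptional curves $E_0,\dots,E_r$, and let $L$ be the pullback of the class of a line. Projection from $q_i$ defines a morphism $\lambda_i:Y\to\PP^1$ whose fibers have class $L-E_i$. We normalize $\lambda_0$ to be the first affine coordinate, and we define
\[
    S=Y\times_{\lambda_0,\PP^1,x}B,
\]
with projections $\pi:S\to Y$ and $\varphi:S\to B$. The morphism $\lambda_0$ is smooth except over the $x_i$, and $x$ is \'etale over the $x_i$. Hence $S$ is a nice surface. The fiber of $\varphi$ over a closed point $b$ is $\PP^1_{k(b)}$, unless $x(b)$ is one of the $x_i$, in which case it is a union of two projective lines meeting at a point. Finally, we put
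\[
    A=\sum_{i=1}^rw_i(L-E_i)\qquad\text{and}\qquad H=\pi^*A+\frac{m}{e}\,\varphi^*\beta.
\]

\begin{Lemma}\label{lem:vanishing}
    If $M$ is a divisor of degree $\geqslant 2g$ on $B$, then $\pi^*A+\varphi^*M$ is ample and globally generated, and $\HH^1(S,\ms O(\pi^*A+\varphi^*M))=0$.
\end{Lemma}
\begin{proof}
    Both $A$ and $M$ are globally generated. The divisor $\varphi^*M$ has positive degree on every curve not contained in a fiber of $\varphi$. On a component of a geometric fiber, $\pi^*A$ has degree $n$, $w_i$, or $n-w_i$, which is positive. So the sum is ample.

    For the vanishing, we show that $\HH^1(S,\ms O(\pi^*A'+\varphi^*M))=0$ whenever $A'$ is a sum of classes $L-E_i$ with $i\geqslant 1$, by induction on the number of summands. If $A'=0$, then the group is $\HH^1(B,\ms O(M))=0$, since $R\varphi_*\ms O_S=\ms O_B$. If $L-E_i$ is a summand of $A'$, let $\Gamma\subset S$ be the preimage of a general fiber of $\lambda_i$. That fiber is a section of $\lambda_0$, so $\Gamma\cong B$. The restriction of $\pi^*A'+\varphi^*M$ to $\Gamma$ has degree at least $\deg M$, and so has no $\HH^1$. The inductive step now follows from the restriction sequence for $\Gamma$.
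\end{proof}

\begin{Lemma}\label{lem:sections}
    Let $1\leqslant b\leqslant b_0$, and let $I\subset\{1,\dots,r\}$ have at most $2b-1$ elements. There are infinitely many sections $R\subset S$ of $\varphi$ such that
    \[
        H\cdot R=m+2bn-2\sum_{i\in I}w_i.
    \]
\end{Lemma}
\begin{proof}
    Let $(P,Q)$ be as in Lemma \ref{lem:cauchy}. The plane curve $Q(x)y=P(x)$ is irreducible of degree $b$. Its affine part is the graph of $P/Q$, so for $i\geqslant 1$ it has multiplicity $1$ at $q_i$ if $i\in I$, and multiplicity $0$ otherwise. Its strict transform $\overline R\subset Y$ is a section of $\lambda_0$, and $A\cdot\overline R=bn-\sum_{i\in I}w_i$. Then $R=\pi^{-1}(\overline R)$ is a section of $\varphi$ with $H\cdot R=m+2A\cdot\overline R$. Distinct pairs give distinct sections.
\end{proof}

\section{Curves on the surface}\label{sec:curves}

We keep the notation of \S\ref{sec:surface}, and fix fields $K_1,\dots,K_s$ as in Theorem \ref{thm:precise}. This section is devoted to the following result.

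\begin{Theorem}\label{thm:construction}
    If $r$ is sufficiently large, then $|H|$ contains a nice curve $C$ satisfying conditions \eqref{item:precise 1} and \eqref{item:precise 2} of Theorem \ref{thm:precise}.
\end{Theorem}

In \S\ref{ssec:padic} we find a $p$-adically open subset of $|H|(k)$ whose members have index divisible by $e$ and have all their points of small degree over $\Sigma$. In \S\ref{ssec:large} we show that every nice member of $|H|$ has points in all sufficiently large degrees divisible by $e$. In \S\ref{ssec:intermediate} we select the sections which will carry the points of intermediate degree, and in \S\ref{ssec:base scheme} we show that the resulting conditions are independent. The proof is completed in \S\ref{ssec:completion}.

\begin{Notation}
    We set
    \[
        j_0=c^2e\qquad\text{and}\qquad T_1=(r+2c)(m+2n).
    \]
    The constants implied by the symbol $O$ may depend on $e$, $g$, and $N$, but not on $r$. We note that $r=O(\log n)$ and $T_1=O(rn)$.
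\end{Notation}

\subsection{A \texorpdfstring{$p$}{p}-adic condition}\label{ssec:padic}

For $1\leqslant i\leqslant r$, let $\Delta_i\subset Y$ be the pullback under $\lambda_i$ of the closed point of $\PP^1$ defined by the polynomial $t^{w_i}-p$. Put $\Delta=\sum_i\pi^*\Delta_i$, and consider the divisor
\[
    C_\infty=\Delta+\frac{m}{e}\,\varphi^*\beta\in|H|(k).
\]

\begin{Proposition}\label{prop:padic}
    There is a $p$-adically open neighborhood $\ms N$ of $C_\infty$ in $|H|(k)$ such that every nice curve $C\in\ms N$ has the following properties.
    \begin{enumerate}
        \item\label{item:padic 1} The degree of every closed point of $C$ is divisible by $e$.
        \item\label{item:padic 2} Every closed point of $C$ of degree $\leqslant N$ lies over $\Sigma$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
    Let $F\subset\overline{\QQ}_p$ be a finite extension of $\QQ_p$, and let $P\in C_\infty(F)$. If $P$ lies on $\pi^*\Delta_i$, then $F$ contains a root of the Eisenstein polynomial $t^{w_i}-p$, so $w_i$ divides $[F:\QQ_p]$. Otherwise $\varphi(P)$ is an $F$-point of $\beta$, and $F$ contains a root of $x^e-p$. Thus $e$ always divides $[F:\QQ_p]$, and if $[F:\QQ_p]\leqslant N$ then $\varphi(P)$ lies on $\beta$.

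    Let $\gamma$ be the arithmetic genus of the members of $|H|$. Let $\ms K_1$ be the union of the sets $S(F)$ over all $F$ whose degree is less than $\gamma+en$ and is not divisible by $e$. Let $\ms K_2$ be the union of the sets
    \[
        \left\{(P,P')\in S(F)\times S(F')\ \middle|\ \varphi(P')=\iota(\varphi(P))\right\}
    \]
    over all $F$ and $F'$ of degree $\leqslant N$. Since $\QQ_p$ has only finitely many extensions of each degree, $\ms K_1$ and $\ms K_2$ are compact. By the previous paragraph, and because $\beta$ and $\iota(\beta)$ are disjoint, $C_\infty$ misses $\ms K_1$ and $C_\infty\times C_\infty$ misses $\ms K_2$. By compactness, the same holds for every divisor $C$ in some open neighborhood $\ms N$ of $C_\infty$.

    Let $C\in\ms N$ be a nice curve, and suppose that it has a closed point whose degree is not divisible by $e$. The restriction of $\varphi^*\beta$ to $C$ has degree $en$. Adding an integer multiple of it to the closed point, we obtain a divisor whose degree lies in $[\gamma,\gamma+en)$ and is not divisible by $e$. By Riemann--Roch, it is linearly equivalent to an effective divisor. After base change to $\QQ_p$, some closed point in the support of the latter has degree not divisible by $e$. This gives a point of $\ms K_1$ on $C$, a contradiction. We have proved \eqref{item:padic 1}.

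    Now let $z\in C$ be a closed point of degree $\leqslant N$, and suppose that $b=\varphi(z)$ is not in $\Sigma$. Then $\iota(b)=b$. Choose a $\overline{\QQ}_p$-point $P$ of $z$. The point $\iota(\varphi(P))$ is again a $\overline{\QQ}_p$-point of $b$, so it lifts to a $\overline{\QQ}_p$-point $P'$ of $z$. Each of $P$ and $P'$ is defined over an extension of $\QQ_p$ of degree $\leqslant N$. So $(P,P')$ is a point of $\ms K_2$ on $C\times C$, a contradiction. This proves \eqref{item:padic 2}.
\end{proof}

\subsection{Points of large degree}\label{ssec:large}

The genus of a member of $|H|$ is of the order of $n^2$, so Corollary \ref{cor:necessary} is too weak for our purposes. The pencils $\lambda_i$ give a much better threshold.

\begin{Proposition}\label{prop:large}
    A nice curve $C\in|H|$ has a closed point of degree $d$ for every multiple $d$ of $e$ with $d\geqslant T_1$.
\end{Proposition}
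\begin{proof}
    The classes $L-E_0$, $L$, and $L-E_i$ with $i\geqslant 1$ are globally generated on $Y$. Their pullbacks to $C$ have degrees $2n$, $m+2n$, and $m+2n-2w_i$ respectively. By Lemma \ref{lem:generic divisor}, it is enough to write $d$ as a sum of such numbers.

    As $c$ is even, the integer $(m+2n)/e=5c(2^r-1)+1$ is prime to $2c$. So there is an integer $\kappa$ with $r\leqslant\kappa<r+2c$ and $\kappa(m+2n)\equiv d\pmod{2w}$. The difference $d-\kappa(m+2n)$ is a nonnegative multiple of $2w$. We may write it as $2an-2\sigma$, where $a\geqslant 0$ and $\sigma$ is a multiple of $w$ with $0\leqslant\sigma<n$. By binary expansion, $\sigma=\sum_{i\in I}w_i$ for some $I\subset\{1,\dots,r\}$. Hence
    \[
        d=\sum_{i\in I}(m+2n-2w_i)+(\kappa-|I|)(m+2n)+a\cdot 2n.\qedhere
    \]
\end{proof}

\subsection{Points of intermediate degree}\label{ssec:intermediate}

We now make the count on which the construction rests. The integer $j(R)$ below is the number of conditions that we will impose along the section $R$.

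\begin{Proposition}\label{prop:count}
    For $r$ sufficiently large, there exist a finite set $\ms R$ of sections of $\varphi$, a subset $\ms R_0\subset\ms R$, and a multiple $j(R)$ of $e$ for each $R\in\ms R$, such that
    \begin{enumerate}
        \item\label{item:count 1} $j_0\leqslant j(R)\leqslant 2n$ and $j(R)<H\cdot R$ for all $R\in\ms R$,
        \item\label{item:count 2} every multiple $d$ of $e$ with $j_0\leqslant d<T_1$ is equal either to $H\cdot R-j(R)$ for some $R\in\ms R$ or to $j(R)$ for some $R\in\ms R_0$, and
        \item\label{item:count 3} $|\ms R|=O(rn)$ and $\displaystyle\sum_{R\in\ms R}j(R)\leqslant\frac{17}{6}n^2+O(rn)$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
    For $1\leqslant b\leqslant b_0$, put $u(b)=\min(2b-1,r)$. As $I$ ranges over the subsets of $\{1,\dots,u(b)\}$, the sum $\sum_{i\in I}w_i$ ranges over the integers $\kappa w_{u(b)}$ with $0\leqslant\kappa<2^{u(b)}$. So by Lemma \ref{lem:sections}, every element of the set
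    \[
        \ms A=\left\{m+2bn-2\kappa w_{u(b)}\ \middle|\ 1\leqslant b\leqslant b_0,\ 0\leqslant\kappa<2^{u(b)}\right\}\subset e\NN
    \]
    is equal to $H\cdot R$ for infinitely many sections $R$.

    We describe the gaps in $\ms A$. The two elements with $b=1$ are $m+2n$ and
    \[
        T_0=m+2n-2w_1=4n+e-w\leqslant 4n,
    \]
    and they differ by $n+w$. For $b\geqslant 2$, the corresponding elements form an arithmetic progression with difference $2w_{u(b)}$, running from $m+2(b-1)n+2w_{u(b)}-2w$ to $m+2bn$. Thus $\ms A$ divides the interval $[m+2(b-1)n,\,m+2bn]$ into gaps of length at most $2w_{u(b)}$. For large $r$, the greatest element $m+2b_0n$ of $\ms A$ is at least $T_1+j_0$.

    We choose pairwise distinct sections of two kinds.
    \begin{enumerate}
        \item[(a)] For each multiple $j$ of $e$ with $j_0\leqslant j\leqslant T_0/2$, we choose a section $R$ with $H\cdot R=T_0$, and we put $j(R)=j$. These sections form the set $\ms R_0$.
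        \item[(b)] For each multiple $d$ of $e$ with $T_0-j_0<d<T_1$, we choose a section $R$ such that $H\cdot R$ is the least element of $\ms A$ which is $\geqslant d+j_0$, and we put $j(R)=H\cdot R-d$.
    \end{enumerate}
    The numbers $j$ and $T_0-j$ in (a) exhaust the multiples of $e$ in $[j_0,T_0-j_0]$, so \eqref{item:count 2} holds. In (b) we have $j(R)\leqslant j_0+n+w$, so \eqref{item:count 1} holds for large $r$. The number of sections is at most $T_0+T_1=O(rn)$.

    It remains to estimate the sum. The sections in (a) contribute at most
    \[
        \sum_{j\leqslant 2n}j=2n^2+O(n).
    \]
    In (b), the integer $j(R)-j_0$ is the distance from $d+j_0$ to the upper end of the gap containing it. A gap of length $\ell$ therefore contributes at most $\ell^2/2$ to the sum of the $j(R)-j_0$. The first gap contributes at most $(n+w)^2/2$. For $b\geqslant 2$, the gaps in the $b$th interval have total length $2n$, so together they contribute at most
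    \[
        2n\,w_{u(b)}\leqslant 2n\left(2^{1-2b}(n+w)+w\right).
    \]
    We have $\sum_{b\geqslant 2}2^{1-2b}=1/6$ and $b_0=O(r)$. Adding up, we obtain
    \[
        \sum_{R\in\ms R}j(R)\leqslant\left(2+\frac12+\frac13\right)n^2+O(rn).\qedhere
    \]
\end{proof}

\subsection{The base scheme}\label{ssec:base scheme}

To see that our conditions are independent, we place all of them on a collection of fibers of $\varphi$. This is a simple instance of Hirschowitz's \emph{m\'ethode d'Horace} \cite{Hi}. It has a second benefit: the union of these fibers is part of a member of $|H|$ which is $p$-adically close to $C_\infty$.

We extend the list $K_1,\dots,K_s$ to a list $K_1,\dots,K_{s'}$ by appending, for each multiple $d$ of $e$ with $N<d<j_0$, an extension of $K$ which has degree $d$ over $k$. The extended list does not depend on $r$. We take $r$ so large that Proposition \ref{prop:count} applies and
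\begin{equation}\label{eq:room}
    en-\sum_{i=1}^{s'}[K_i:k]>N,
\end{equation}
and we fix $\ms N$ and $\ms R$ as in Propositions \ref{prop:padic} and \ref{prop:count}.

\begin{Proposition}\label{prop:base scheme}
    For $r$ sufficiently large, there is a finite reduced subscheme $Z\subset S$ with the following properties.
    \begin{enumerate}
        \item\label{item:Z 1} The points of $Z$ over $\Sigma$ all lie over $\beta$. There are $s'$ of them, with residue fields $K_1,\dots,K_{s'}$.
        \item\label{item:Z 2} For each $R\in\ms R$, the scheme $Z\cap R$ has degree $j(R)$. It is disjoint from $\varphi^{-1}(\Sigma)$ and from the other members of $\ms R$.
        \item\label{item:Z 3} Some divisor in $\ms N$ passes through $Z$.
        \item\label{item:Z 4} The sheaf $\ms I_Z(H)$ is globally generated, and $\HH^1(S,\ms I_Z(H))=0$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
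    Since $j(R)\geqslant c^2e$, we may write
    \[
        j(R)=a(R)\cdot ce+a'(R)\cdot(c+1)e
    \]
    with integers $a(R)\geqslant 0$ and $0\leqslant a'(R)<c$. Put $\nu'=c+\lceil c|\ms R|/n\rceil$, so that $\nu'=O(r)$. Let $\nu$ be the largest integer for which
    \[
        m'=3n-\nu\cdot ce-\nu'\cdot(c+1)e
    \]
    is at least $2g$. Then $\nu\cdot ce=3n-O(r)$. As $2<3$ and $17/6<3$, Proposition \ref{prop:count} shows that for large $r$ we have
    \begin{equation}\label{eq:capacity}
        a(R)\leqslant\nu,\qquad\sum_{R}a(R)\leqslant\nu n,\qquad a'(R)\leqslant\nu',\qquad\sum_Ra'(R)\leqslant\nu'n.
    \end{equation}

    The linear systems $|c\beta|$ and $|(c+1)\beta|$ on $B$ are basepoint free. Using Lemma \ref{lem:generic divisor}\eqref{item:generic 2}, we choose distinct closed points
    \[
        \theta_1,\dots,\theta_\nu\in|c\beta|\qquad\text{and}\qquad\theta'_1,\dots,\theta'_{\nu'}\in|(c+1)\beta|.
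    \]
    We require that they lie outside $\Sigma$, that $\varphi$ is smooth over them, and that no two members of $\ms R$ meet over them. Set
    \[
        \Theta=\varphi^*\Big(\beta+\sum_i\theta_i+\sum_i\theta'_i\Big)\qquad\text{and}\qquad C_0=\Theta+\frac{m'}{e}\,\varphi^*\beta+\Delta.
    \]
    Since $m=3n+e$, the divisor $C_0$ belongs to $|H|$. It tends to $C_\infty$ as the $\theta_i$ tend to $c\beta$ and the $\theta_i'$ tend to $(c+1)\beta$. So by the density statement in Lemma \ref{lem:generic divisor}\eqref{item:generic 2}, we may also arrange that $C_0\in\ms N$.

    Arrange $\theta_1,\dots,\theta_\nu$ in a circle. Going through the sections $R\in\ms R$ one at a time, assign to $R$ the next $a(R)$ points on the circle. By \eqref{eq:capacity}, no point is assigned twice to the same section, and each point is assigned to at most $n$ sections. In the same way, assign $a'(R)$ of the points $\theta_i'$ to each $R$. Let $Z_R\subset R$ be the preimage, under the isomorphism $R\to B$, of the union of the points assigned to $R$. It has degree $j(R)$.

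    The fiber $\varphi^{-1}(\beta)\cong\PP^1_K$ has infinitely many closed points with any given finite extension of $K$ as residue field. We choose distinct closed points on it with residue fields $K_1,\dots,K_{s'}$, none of which lies on a member of $\ms R$. Let $Z$ be the union of these points and of the schemes $Z_R$. Properties \eqref{item:Z 1} and \eqref{item:Z 2} hold by construction, and \eqref{item:Z 3} holds because $Z\subset\Theta\subset C_0$.

    For \eqref{item:Z 4}, consider the exact sequence
    \[
        0\to\ms O_S(H-\Theta)\to\ms I_Z(H)\to\ms O_\Theta(H-Z)\to 0.
    \]
    The divisor $H-\Theta$ is linearly equivalent to $\pi^*A+(m'/e)\varphi^*\beta$, and $m'\geqslant 2g$. So by Lemma \ref{lem:vanishing}, the sheaf on the left is globally generated and has no $\HH^1$. The scheme $\Theta$ is a disjoint union of projective lines over finite extensions of $k$. On each of them, measured over its own field of constants, $H$ has degree $n$ and $Z$ has degree at most $n$; over $\beta$ this follows from \eqref{eq:room}. So the sheaf on the right is also globally generated and has no $\HH^1$. It follows that the sheaf in the middle has both properties.
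\end{proof}

\subsection{Completion of the construction}\label{ssec:completion}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
    We apply Proposition \ref{prop:interpolation} to $S$, $H$, $Z$, and $\ms N$. For the curves $\Gamma_i$ we take the sections $R\in\ms R$ and the fibers $\varphi^{-1}(b)\cong\PP^1_{k(b)}$ for $b\in\Sigma$, and we let $J$ index the sections in $\ms R_0$. The divisor $H$ is ample by Lemma \ref{lem:vanishing}. For $R\in\ms R_0$, the divisor $Z\cap R$ has degree $j(R)\geqslant 2g$ on $R\cong B$, so it is basepoint free. The remaining hypotheses follow from Proposition \ref{prop:base scheme}, Proposition \ref{prop:count}\eqref{item:count 1}, and \eqref{eq:room}. We obtain a nice curve $C\in\ms N$.

    By Proposition \ref{prop:padic}\eqref{item:padic 2}, every closed point of $C$ of degree $\leqslant N$ lies over some $b\in\Sigma$. If $b\neq\beta$, then $C\cap\varphi^{-1}(b)$ is a single closed point, of degree $n\deg b>N$. The intersection $C\cap\varphi^{-1}(\beta)$ consists of the $s'$ chosen points and a residual closed point, which has degree greater than $N$ by \eqref{eq:room}. So the closed points of $C$ of degree $\leqslant N$ are exactly the $s$ chosen points with residue fields $K_1,\dots,K_s$. This proves condition \eqref{item:precise 1}.

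    By Proposition \ref{prop:padic}\eqref{item:padic 1}, we have $\DD(C)\subset e\NN$. Let $d>N$ be a multiple of $e$. If $d<j_0$, then one of the chosen points over $\beta$ has degree $d$. The curve $C$ has a closed point of degree $H\cdot R-j(R)$ on each $R\in\ms R$, and one of degree $j(R)$ on each $R\in\ms R_0$. By Proposition \ref{prop:count}\eqref{item:count 2}, this accounts for the range $j_0\leqslant d<T_1$. The range $d\geqslant T_1$ is covered by Proposition \ref{prop:large}. This proves condition \eqref{item:precise 2}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Degree sets of curves}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
    The field $K=k[x]/(x^e-p)$ depends only on $e$ and on the prime fixed in Notation \ref{not:p}. The required curve is given by Theorem \ref{thm:construction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
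    The degree set of a nice curve is admissible by Corollary \ref{cor:necessary}. Conversely, let $D\subset e\NN$ have finite complement in $e\NN$, and choose $N$ larger than every element of $e\NN\setminus D$. The field $K$ is finitely generated, so it has extensions of every degree. For each $d\in D$ with $d\leqslant N$, choose an extension of $K$ of degree $d/e$. Theorem \ref{thm:precise}, applied to this list of fields, gives a nice curve with degree set $D$.
\end{proof}

\subsection{Proofs of the consequences}

\begin{proof}[Proof of Corollary \ref{cor:local}]
    Choose an odd prime $\ell$ larger than $[k:\QQ]$ and larger than every element of $\NN\setminus D$. Let $p_1\equiv 1\pmod\ell$ be a prime, and let $F_1\subset\QQ(\zeta_{p_1})$ be the subfield of degree $\ell$. Let $p_2$ be a prime which splits completely in $F_1(\zeta_\ell,p_1^{1/\ell})$, and let $F_2\subset\QQ(\zeta_{p_2})$ be the subfield of degree $\ell$. Then $p_2$ splits in $F_1$. Also $p_1$ splits in $F_2$, as it is an $\ell$th power modulo $p_2$. These are the only primes which ramify in $F_1F_2$, so every decomposition group of $F_1F_2/\QQ$ is cyclic.

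    The extension $kF_1F_2/k$ has Galois group $(\ZZ/\ell)^2$, and its decomposition groups are again cyclic. Therefore every place of $k$ splits completely in one of its $\ell+1$ subextensions of degree $\ell$. We apply Theorem \ref{thm:precise} with $e=1$ and $N=\ell$ to the list consisting of these $\ell+1$ fields, together with one field of degree $d$ for each $d\in D$ with $d<\ell$. The resulting curve has degree set $D$, and it has a point over every completion of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
    We may assume that $t\geqslant 2$. Let $e$, $N$, and $C$ be as in the proof of Theorem \ref{thm:main}. Then $C$, and hence also $C^t$, has only finitely many closed points of degree $\leqslant N$. Let $\Gamma\cong C$ be the product of the small diagonal with the origin in $C^t\times\PP^1$. Choose an ample divisor $G$ on $C^t\times\PP^1$ which has degree at least $N+2$ on the geometric fibers over $C^t$, and for which $\ms I_\Gamma(G)$ is globally generated.

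    The zero scheme $X$ of a general section of $\ms I_\Gamma(G)$ is smooth away from $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ as well. Indeed, these sections generate the twisted conormal bundle of $\Gamma$, which has rank $t\geqslant 2$, so a general one has nowhere vanishing image in it. As $G$ is ample, $X$ is nice. By Lemmas \ref{lem:hilbert} and \ref{lem:generic divisor}, we may choose $X$ so that, for every closed point $z\in C^t$ of degree $\leqslant N$, the fiber of $X$ over $z$ consists of the fiber of $\Gamma$ and one further closed point of degree greater than $N$.

    All closed points of $X$ of degree $\leqslant N$ then lie on $\Gamma$. Since $X$ contains a copy of $C$ and maps to $C$, we also have $D\subset\DD(X)\subset e\NN$. Hence $\DD(X)=D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splitting}]
    Every finite extension of $k$ has extensions of every degree. So the set in question consists of all positive multiples of elements of $\DD(C)$. It is therefore admissible and closed under passing to multiples. Conversely, if $D$ has these two properties, then any curve with degree set $D$ will do.
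\end{proof}

\end{document}
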